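\documentclass[12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,latexsym,theorem}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\vare}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

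\begin{document}

\begin{center}
{\bfseries\Large All limit distributions of the maximum likelihood estimator}\\[2mm]
{\bfseries\Large for time inhomogeneous linear diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\halpha_t$ be the maximum likelihood estimator of $\alpha$ in the SDE $\dd X_t=\alpha b(t)X_t\,\dd t+\sigma(t)\,\dd B_t$, $t\in[0,T)$, where $T\in(0,\infty]$, and suppose that the Fisher information $I(t)$ tends to infinity. For arbitrary continuous $b$ and $\sigma>0$ we find an explicit necessary and sufficient condition for $\sqrt{I(t)}(\halpha_t-\alpha)$ to converge in distribution, and we determine all possible limits. These are the normal law, the Cauchy law, and a two-parameter family containing the two Dickey--Fuller laws. This answers a question of Barczy and Pap, and replaces their sufficient conditions by necessary and sufficient ones. The classification is then carried over to a class of SDEs with sublinearly perturbed drift.
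\end{abstract}

\section{Introduction}

For the Ornstein--Uhlenbeck process, the maximum likelihood estimator (MLE) of the drift parameter has a normal, a Dickey--Fuller or a Cauchy limit, according as the parameter is negative, zero or positive; see Feigin \cite{Fei} and the references in Bercu, Coutin and Savy \cite{BCS}. We study what becomes of this trichotomy for the SDE
\begin{equation}\label{SDE}
 \dd X_t=\alpha b(t)X_t\,\dd t+\sigma(t)\,\dd B_t,\quad t\in[0,T),\qquad X_0=0.
\end{equation}
Here $T\in(0,\infty]$, $B$ is a standard Wiener process, $b$ and $\sigma>0$ are known continuous functions, and $\alpha\in\RR$ is unknown. Let $\halpha_t$ be the MLE and $I(t)$ the Fisher information belonging to the sample $(X_s)_{s\in[0,t]}$. Put $Z_t:=\sqrt{I(t)}(\halpha_t-\alpha)$, and suppose $I(t)\to\infty$ as $t\uparrow T$.

For $T=\infty$ and $\sigma\equiv1$, Luschgy \cite[Section 4.2]{Lus1} found sufficient conditions for $Z_t$ to have a normal or a Cauchy limit. Barczy and Pap \cite[Theorems 2.8 and 2.11]{BP} extended them. Their main result \cite[Theorem 2.5]{BP}, which builds on Luschgy \cite[Example 8.1]{Lus2}, says that
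\begin{equation}\label{BPcond}
 \lim_{t\uparrow T}\frac{b(t)}{\sigma(t)^2}\exp\left\{2\alpha\int_0^tb(s)\,\dd s\right\}=C\in\RR\setminus\{0\}
\end{equation}
implies the convergence of $Z_t$ to the Dickey--Fuller law of $\frac{\operatorname{sign}(C)}{\sqrt2}\int_0^1W_s\,\dd W_s\big/\int_0^1W_s^2\,\dd s$. In their Introduction they leave open whether there are further limit laws. The later work known to us concerns special coefficients: see Barczy and Pap \cite{BP2} for explicit Laplace transforms, and Es-Sebaiy and Moustaaid \cite{EM} for the rate of convergence in the case of the $\alpha$-Wiener bridge. We are not aware of earlier necessary conditions.

Theorem \ref{main} settles the problem. It tells exactly when $Z_t$ converges in distribution, and it lists all limits. Besides the normal and Cauchy laws there is a family $\Lambda_{\rho,\theta}$, $\rho\in(0,\infty)$, $\theta\in[-1,1]$, in which the Dickey--Fuller laws are $\Lambda_{2,\pm1}$. We do not need the standing assumption of \cite{BP} that $b$ has no zeros near $T$. Functionals of a similar form are familiar from unit root testing; see Hansen \cite{Han} for correlated Wiener processes and Boswijk \cite{Bos} for weighted ones.

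Sufficiency is proved in Section 2 by a time change, as in \cite{Lus2,BP}, and by Karamata's argument for regular variation. The main work is the proof of necessity in Section 3, where only the limit law of a ratio is given. We show that the two tails of this law force the rescaled coefficients to be power functions. The tails are estimated by an exponential change of measure, as was done for the Ornstein--Uhlenbeck process by Florens-Landais and Pham \cite{FP} and in \cite{BCS}. Section 4 contains a criterion for consistency. In Section 5 we extend the result \cite[Theorem 4.3]{BP} on perturbed drifts. Throughout, as in \cite{BP}, the norming factor is $\sqrt{I(t)}$.

\section{Limit distributions for the linear SDE}

Fix $T\in(0,\infty]$, $\alpha\in\RR$ and continuous functions $b:[0,T)\to\RR$, $\sigma:[0,T)\to(0,\infty)$. Let
\[
 A(t):=\int_0^tb(s)\,\dd s,\qquad v(t):=\int_0^t\sigma(s)^2\ee^{-2\alpha A(s)}\dd s,\qquad r(t):=\ln v(t).
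\]
The solution of \eqref{SDE} is $X=\ee^{\alpha A}M$, where $M_t:=\int_0^t\sigma\ee^{-\alpha A}\,\dd B$. Its variance is $V:=\ee^{2\alpha A}v$, and
\[
 I(t)=\int_0^t\frac{b(s)^2V(s)}{\sigma(s)^2}\,\dd s .
\]
With $U:=X/\sqrt V$ and $N_t:=\int_0^tb\sqrt V\sigma^{-1}\dd B$, put
\[
 S_t:=\int_0^t\frac{bX}{\sigma}\,\dd B=\int_0^tU\,\dd N,\qquad J_t:=\int_0^t\frac{b^2X^2}{\sigma^2}\,\dd s=\int_0^tU^2\,\dd I .
\]
The likelihood ratio of $\alpha+\beta$ with respect to $\alpha$ is $\exp\{\beta S_t-\beta^2J_t/2\}$, see \cite[Theorem 7.19]{LS}. If $I(t)>0$, then $J_t>0$ almost surely and $\halpha_t-\alpha=S_t/J_t$. Thus $Z_t=\oS_t/\oJ_t$, where $\oS_t:=S_t/\sqrt{I(t)}$ and $\oJ_t:=J_t/I(t)$ satisfy $\EE\oS_t^2=\EE\oJ_t=1$. The definitions give
\begin{equation}\label{basic}
 \langle N\rangle=I,\qquad \dd\langle M,N\rangle=\sqrt v\,\dd A,\qquad \EE U_sU_t=\ee^{-|r(t)-r(s)|/2},\qquad (A')^2=r'I'.
\end{equation}

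For $\rho\in(0,\infty)$ and $\theta\in[-1,1]$, let $\Lambda_{\rho,\theta}$ be the law of
\[
 \frac1{\sqrt\rho}\,\frac{\int_0^1s^{\rho/2-1}W_s\,\dd\tW_s}{\int_0^1s^{\rho-2}W_s^2\,\dd s},\qquad \tW:=\theta W+\sqrt{1-\theta^2}\,W^*,
\]
where $W$ and $W^*$ are independent standard Wiener processes. Let $\Lambda_0$ be the standard normal and $\Lambda_\infty$ the standard Cauchy law. Finally, put
\[
 K(t):=\frac1{v(t)I(t)}\int_0^tv\,\dd I,\qquad
 m(\theta):=\begin{cases}1/(1-\theta)&\text{if }-1\leq\theta\leq1/2,\\ 4\theta&\text{if }1/2\leq\theta\leq1.\end{cases}
\]

\begin{Thm}\label{main}
Suppose that $\lim_{t\uparrow T}I(t)=\infty$. Then $\sqrt{I(t)}(\halpha_t-\alpha)$ converges in distribution as $t\uparrow T$ if and only if
\begin{equation}\label{C1}
 \lim_{t\uparrow T}K(t)=\frac1{1+1/\rho}\qquad\text{for some }\rho\in[0,\infty],
\end{equation}
and, when $0<\rho<\infty$, also
\begin{equation}\label{C2}
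 \lim_{t\uparrow T}\frac{A(t)}{\sqrt{I(t)}}=\frac{2\theta}{\sqrt\rho}\qquad\text{for some }\theta\in\RR .
\end{equation}
The limit is $\Lambda_\rho$ if $\rho\in\{0,\infty\}$. Otherwise $|\theta|\leq1$ and the limit is $\Lambda_{\rho,\theta}$. Each of these laws occurs for every $T$ and $\alpha$. They are pairwise different, and
\begin{equation}\label{tails}
 \lim_{x\to\infty}\frac1x\ln\Lambda_{\rho,\theta}(\{z:\pm z>x\})=-\frac{m(\pm\theta)}{\sqrt\rho}.
\end{equation}
\end{Thm}

\begin{Cor}
Suppose that $\lim_{t\uparrow T}I(t)=\infty$. Then $Z_t$ converges to the law of $\pm\frac1{\sqrt2}\int_0^1W_s\,\dd W_s\big/\int_0^1W_s^2\,\dd s$ if and only if $K(t)\to2/3$ and $A(t)/\sqrt{I(t)}\to\pm\sqrt2$. It is asymptotically normal if and only if $K(t)\to0$, and asymptotically Cauchy if and only if $K(t)\to1$.
\end{Cor}

Assume $I(t)\to\infty$. We measure time by information. For $I(t)>0$ and $0<u\leq w$ let
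\[
 \tau_t(u):=\min\{s:I(s)=uI(t)\},\quad R_t(u,w):=r(\tau_t(w))-r(\tau_t(u)),\quad A_t(u):=\frac{A(\tau_t(u))}{\sqrt{I(t)}}.
\]
Since $A$ is constant on every interval on which $I$ is constant, $A_t$ is continuous. The substitution $s=\tau_t(u)$ turns $\dd I/I(t)$ into $\dd u$, and $\dd A/\sqrt{I(t)}$ into $\dd A_t$. By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{TV}
 \int_u^w|\dd A_t|\leq\sqrt{(w-u)R_t(u,w)}.
\end{equation}
The next lemma expresses the conditions of the theorem in these terms.

\begin{Lem}\label{karamata}
Condition \eqref{C1} holds if and only if $R_t(u,w)\to\rho^{-1}\ln(w/u)$ for all $0<u<w$. For $c\in\RR$, we have $A(t)/\sqrt{I(t)}\to c$ if and only if $A_t(w)-A_t(u)\to c(\sqrt w-\sqrt u)$ for all $0<u<w$.
\end{Lem}

\noindent{\bf Proof.}
We have $K(t)=\int_0^1v(\tau_t(u))/v(t)\,\dd u$, and the integrand lies between $\ee^{-R_t(u,w)}$ and $\ee^{-R_t(u,1)}$ for every $w>1$. So the stated convergence of $R_t$ implies \eqref{C1}.

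Conversely, assume \eqref{C1}. If $\rho=0$, use $K(\tau_t(w))\geq(1-u/w)\ee^{-R_t(u,w)}$. If $\rho>0$, let $s(x):=\min\{s:I(s)=x\}$ and $f(x):=\int_0^xv(s(z))\,\dd z$. Then $xv(s(x))/f(x)\to1+1/\rho$. Integrating $f'/f$ gives $f(wx)/f(ux)\to(w/u)^{1+1/\rho}$, and hence $v(s(wx))/v(s(ux))\to(w/u)^{1/\rho}$.

In the second assertion, ``only if'' is clear. For the converse, the locally bounded function $\psi(x):=A(s(x))$ satisfies $\psi(x)-\psi(x/4)=(c/2+o(1))\sqrt x$. Summing over $x,x/4,x/16,\dots$ gives $\psi(x)=(c+o(1))\sqrt x$, and $A(t)=\psi(I(t))$.
\proofend

\noindent{\bf Proof of Theorem \ref{main}, sufficiency.}
By \eqref{basic},
\begin{equation}\label{var}
 \Var\frac{J_{\tau_t(x)}}{I(t)}=4\int_0^x\!\!\int_0^w\ee^{-R_t(u,w)}\,\dd u\,\dd w,\qquad x>0.
\end{equation}
If $\rho=0$, this shows that $\langle S\rangle_t/I(t)=\oJ_t\to1$ in probability. The central limit theorem for continuous martingales (see \cite[Theorem 2.2]{BP}) then gives the limit $\Lambda_0$.

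For the other cases we use Riemann sums. For $1\leq i<n$ let
\[
 U_{t,i}:=U_{\tau_t(i/n)},\qquad \eta_{t,i}:=\big(N_{\tau_t((i+1)/n)}-N_{\tau_t(i/n)}\big)\big/\sqrt{I(t)}.
\]
These variables are centered and jointly Gaussian. The $\eta_{t,i}$ are independent with variance $1/n$, we have $\EE U_{t,i}U_{t,j}=\ee^{-R_t(i/n,j/n)/2}$ for $i\leq j$, and
\begin{equation}\label{cross}
 \EE\,\eta_{t,i}U_{t,j}={\bf1}_{\{i<j\}}\int_{i/n}^{(i+1)/n}\ee^{-R_t(u,j/n)/2}\,\dd A_t(u).
\end{equation}
Since $\EE(U_{\tau_t(w)}-U_{\tau_t(u)})^2\leq2\wedge R_t(u,w)$, It\^o's isometry and the Cauchy--Schwarz inequality yield
\begin{equation}\label{riemann}
 \EE\Big(\oS_t-\sum_iU_{t,i}\eta_{t,i}\Big)^2\leq e_{t,n},\qquad
 \EE\Big|\oJ_t-\frac1n\sum_iU_{t,i}^2\Big|\leq2\sqrt{e_{t,n}},
\end{equation}
where $e_{t,n}:=\frac1n+\frac1n\sum_i\big(2\wedge R_t(\frac in,\frac{i+1}n)\big)$. Formulas \eqref{var}--\eqref{riemann} do not require \eqref{C1} or \eqref{C2}.

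Let $0<\rho<\infty$. Passing to the limit in \eqref{TV} and letting $w\downarrow u$ gives $|\theta|\leq1$. By Lemma \ref{karamata} and monotonicity, $R_t$ converges locally uniformly, and $\lim_n\lim_{t\uparrow T}e_{t,n}=0$. The functions $A_t$ converge pointwise, with locally bounded variations by \eqref{TV}. Therefore all the covariances above converge to the corresponding ones of the processes
\[
 U^\infty_u:=u^{-1/(2\rho)}W_{u^{1/\rho}},\qquad N^\infty_u:=\sqrt\rho\int_0^{u^{1/\rho}}s^{(\rho-1)/2}\,\dd\tW_s .
\]
Letting first $t\uparrow T$ and then $n\to\infty$, we see from \eqref{riemann} that $(\oS_t,\oJ_t)$ converges in distribution to $\big(\int_0^1U^\infty\dd N^\infty,\int_0^1(U_u^\infty)^2\dd u\big)$. By the substitution $u=s^\rho$, the ratio of the coordinates has law $\Lambda_{\rho,\theta}$.

If $\rho=\infty$, then $R_t\to0$, and \eqref{cross} tends to $0$ by \eqref{TV}. The same argument gives the limit $(\xi\eta,\xi^2)$ with independent standard normal $\xi$ and $\eta$, and $\eta/\xi$ has law $\Lambda_\infty$.
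\proofend

\begin{Rem}\label{examples}
All the laws occur. Given $T$ and $\alpha$, take a $C^1$ bijection $v:[0,T)\to[0,\infty)$ with $v'>0$ and a continuous function $h$. Put $b:=h(v)v'$ and $\sigma:=\sqrt{v'}\ee^{\alpha A}$. Then
\[
 A(t)=\int_0^{v(t)}h(x)\,\dd x,\qquad I(t)=\int_0^{v(t)}xh(x)^2\,\dd x .
\]
The choices $h(x)=1/(1+x)$ and $h(x)=\ee^x$ give $\Lambda_0$ and $\Lambda_\infty$. Next let $h(x)=(1+x)^{\rho/2-1}\chi(x)$, where $\int_n^{n+1}\chi\to\theta$ and $\int_n^{n+1}\chi^2\to1$. Then $I\sim v^\rho/\rho$ and $A=(2\theta/\rho+o(1))v^{\rho/2}$, so the limit is $\Lambda_{\rho,\theta}$. One can choose $\chi$ without zeros, so every law occurs already in the setting of \cite{BP}.

For instance, let $T=\infty$, $\alpha=0$ and $\sigma\equiv1$. Then $b(t)=t$ leads to $\Lambda_{4,1}$, and $b(t)=2+\sin t$ to $\Lambda_{2,2\sqrt2/3}$. For $b(t)=\ln(\ee+t)$ the limit is a Dickey--Fuller law, although \eqref{BPcond} fails.
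\end{Rem}

\section{Necessity of the conditions}

We prepare the proof with three lemmas. For $\beta\in\RR$ and $\mu>0$ let
\[
 G_t(\beta,\mu):=-\ln\EE\exp\Big\{\beta S_t-\frac{\beta^2+\mu}2J_t\Big\}.
\]
The representation of $G$ below is a classical formula of Cameron--Martin type, compare \cite{KL}. We include its short proof.

\begin{Lem}\label{riccati}
We have $G_t(\beta,\mu)=\frac\mu2\int_0^t\varphi\,\dd I$, where $\varphi=\varphi_{\beta,\mu}>0$ satisfies
\begin{equation}\label{ric}
 \varphi'=(1-\varphi)r'+2\beta\varphi A'-\mu\varphi^2I',\qquad\varphi(0+)=1.
\end{equation}
Let $0<s\leq s'\leq t<T$, and let $\Delta$ denote increments over $[s,t]$. Then:
\begin{enumerate}
\item[\rm(a)] $\varphi_{0,\mu}\leq1$, and $c^{-1}\varphi_{0,\mu}\leq\varphi_{\beta,\mu}\leq c\,\varphi_{0,\mu}$ with $c:=2+2\beta^2/\mu$;
\item[\rm(b)] $\mu\int_s^t\varphi_{0,\mu}^2\,\dd I\leq1+\Delta r$, and $\varphi_{0,\mu}(t)\leq\Delta r+1/(\mu\Delta I)$;
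\item[\rm(c)] $\ee^{2\Delta G(0,\mu)}\geq1+\mu\,(I(t)-I(s'))\,(1-\ee^{r(s)-r(s')})$;
\item[\rm(d)] if $\beta_1\leq0\leq\beta_2$ and $\mu_1,\mu_2\geq\mu$, then
\[
 \Delta G(\beta_1,\mu_1)+\Delta G(\beta_2,\mu_2)\geq\Delta G(0,\mu)-\tfrac12\ln(1+\mu\Delta I).
\]
\end{enumerate}
\end{Lem}

\noindent{\bf Proof.}
Put $d:=(\alpha+\beta)b$ and $\omega:=\mu b^2/\sigma^2$. By a change of measure, $\ee^{-G_t}=\EE\exp\{-\frac12\int_0^t\omega\widetilde X^2\}$, where $\widetilde X$ solves \eqref{SDE} with parameter $\alpha+\beta$. The equations
\[
 \Pi'=\sigma^2+2d\Pi-\omega\Pi^2,\quad\Pi(0)=0,\qquad\quad \Xi'=-\omega-2d\,\Xi+\sigma^2\Xi^2,\quad\Xi(t)=0,
\]
have nonnegative solutions on $[0,t]$. By It\^o's formula, $\exp\{-\frac12\Xi\widetilde X^2+\frac12\int_0^\cdot(\sigma^2\Xi-\omega\widetilde X^2)\}$ is a bounded martingale, so $2G_t=\int_0^t\sigma^2\Xi$. Since $(\ln(1+\Xi\Pi))'=\sigma^2\Xi-\omega\Pi$, this equals $\int_0^t\omega\Pi$. The function $\varphi:=\Pi/V$ satisfies \eqref{ric}.

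(a) The constant $1$ is a supersolution of \eqref{ric} for $\beta=0$. By \eqref{basic}, $|2\beta\varphi A'|$ is bounded both by $\frac{2\beta^2}\mu r'+\frac\mu2\varphi^2I'$ and by $\frac12r'+2\beta^2\varphi^2I'$. Hence
\[
 (c^{-1}-\varphi)r'-c\mu\varphi^2I'\leq\varphi'\leq(c-\varphi)r'-c^{-1}\mu\varphi^2I'.
\]
The corresponding equations are solved by $c^{-1}\varphi_{0,\mu}$ and $c\varphi_{0,\mu}$, and the claimed inequalities are strict near $0$. So they follow from the comparison theorem.

(b) For the first bound integrate \eqref{ric}. The second holds because its right side, as a function of $t$, is a supersolution starting from $+\infty$.

(c) Let $\psi$ solve the differential equation in \eqref{ric} on $[s,T)$ with $\psi(s)=0$. Then $0\leq\psi\leq\varphi$. Put $x(t)=x(t;\beta,\mu):=\exp\{\mu\int_s^t\psi\,\dd I\}$, so that $x(t)\leq\ee^{2\Delta G(\beta,\mu)}$. With $z:=x\psi$ we have $x'=\mu zI'$ and $z'=xr'+z(2\beta A'-r')$. Thus
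\begin{equation}\label{volterra}
 x(t)=1+\mu\int_s^t\!\!\int_s^{t_2}x(t_1)\,\ee^{2\beta(A(t_2)-A(t_1))-(r(t_2)-r(t_1))}\,\dd r(t_1)\,\dd I(t_2).
\end{equation}
Taking $\beta=0$ and using $x(t_1)\geq1$ gives (c).

(d) Picard iteration of \eqref{volterra} shows that $x(t;\beta,\mu)$ is convex in $\beta$ and nondecreasing in $\mu$. So $x(t;0,\mu)\leq\max_ix(t;\beta_i,\mu_i)$. For $\beta=0$, the difference $\delta:=\varphi-\psi$ satisfies $\delta(s)\leq1$ and $\delta'\leq-\mu\delta^2I'$. Hence $\delta\leq1/(1+\mu(I-I(s)))$, which gives $2\Delta G(0,\mu)\leq\ln x(t;0,\mu)+\ln(1+\mu\Delta I)$.
\proofend

Letting $s\downarrow0$ and then $s'\downarrow0$ in (c), we obtain
\begin{equation}\label{small}
 \EE\,\ee^{-\mu J_t/2}\leq(1+\mu I(t))^{-1/2}.
\end{equation}
This implies that $\sqrt{I(t)}$ is always the correct order of normalization.

\begin{Lem}\label{tight}
The laws of $(\oS_t,\oJ_t,1/\oJ_t)$ are tight, and every weak limit point of the laws of $Z_t$ is atomless.
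\end{Lem}

\noindent{\bf Proof.}
Tightness follows from \eqref{small} and $\EE\oS_t^2=\EE\oJ_t=1$. By Carbery and Wright \cite[Theorem 8]{CW}, there is an absolute constant $C$ with $\PP(|F|\leq\vare\|F\|_2)\leq C\sqrt\vare$ for every nonzero polynomial $F$ of degree at most $2$ in Gaussian variables, and hence for nonzero $L^2$-limits of such polynomials. Take $F=\oS_t-x\oJ_t$. Then $\|F\|_2\geq|x|$, and $\|F\|_2=1$ if $x=0$. Therefore $\PP(|Z_t-x|\leq\vare^2)\leq\PP(|F|\leq\vare)+\vare\to0$ as $\vare\downarrow0$, uniformly in $t$.
\proofend

The third lemma shows that Chernoff's bound for the MLE is sharp, uniformly in the coefficients. Part (b) is an estimate of Bahadur--Rao type.

\begin{Lem}\label{chernoff}
Fix a sign and a time $t$ with $I(t)>0$. For $y>0$ and $\lambda\in(0,2)$ let
\[
 f(\lambda):=G_t\big(\pm\lambda y,\lambda(2-\lambda)y^2\big),\qquad H(y):=\sup_\lambda f(\lambda),\qquad \Psi:=-\ln\PP(\pm(\halpha_t-\alpha)>y).
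\]
Then $f$ is positive and concave, and the following hold.
\begin{enumerate}
\item[\rm(a)] $H(y)\leq\Psi\leq(1+\vare)H(y)+C_\vare$ for every $\vare>0$, where $C_\vare$ depends only on $\vare$.
\item[\rm(b)] There is an absolute constant $C_0$ with this property: if $f$ attains its maximum in $[\frac14,\frac32]$ and $\delta:=2f(1)-f(\frac12)-f(\frac32)\geq C_0$, then $|\Psi-H(y)-\frac12\ln\delta|\leq C_0$.
\item[\rm(c)] $H(cy)\leq(2c-1)^2H(y)$ for $c\geq1$.
\end{enumerate}
\end{Lem}

\noindent{\bf Proof.}
We treat the sign $+$; the other is the same. Let $Q:=y(S_t-yJ_t)$. Then $\Psi=-\ln\PP(Q>0)$ and $f(\lambda)=-\ln\EE\ee^{\lambda Q}$. This concave function vanishes at $0$ and $2$ and is positive between them. So it has a maximizer $\lambda_*\in(0,2)$, and $\Psi\geq H:=H(y)$ by Markov's inequality.

As $Q-\EE Q$ lies in the second Wiener chaos, $Q=\EE Q+\sum_ia_i(\xi_i^2-1)$ with independent standard normal $\xi_i$. Here $a_i<1/4$, because $\EE\ee^{2Q}=1$. Under $\dd\PP^*:=\ee^{\lambda_*Q+H}\dd\PP$, the variable $Q$ is centered and has the law of $\sum_ic_i(\xi_i^2-1)$, where $c_i:=a_i/(1-2\lambda_*a_i)$. Its variance is $s^2:=2\sum_ic_i^2$, and
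\begin{equation}\label{tilt}
 \PP(Q>0)=\ee^{-H}\,\EE^*\big(\ee^{-\lambda_*Q}{\bf1}_{\{Q>0\}}\big).
\end{equation}

(a) With $x_i:=2\lambda_*c_i>-1$,
\[
 H=\ln\EE^*\ee^{-\lambda_*Q}=\frac12\sum_i\big(x_i-\ln(1+x_i)\big)\geq\frac18\sum_i(x_i^2\wedge|x_i|).
\]
Hence $\sum_ix_i^2\leq8H+64H^2$, and so $\lambda_*s\leq8H+1$. By \eqref{tilt}, for every $\eta>0$,
\[
 \PP(Q>0)\geq\ee^{-H-\eta(8H+1)}\,\PP^*(0<Q/s<\eta).
\]
It remains to bound $\PP(0<F<\eta)$ from below, uniformly over all $F$ of variance $1$ in the second chaos. These laws are tight and have bounded fourth moments. By Nourdin and Poly \cite[Theorem 3.1]{NP}, every limit law is that of some $F_\infty=d_0\xi_0+\sum_{i\geq1}d_i(\xi_i^2-1)$, which again has variance $1$. Write $F_\infty=F_1+F_2$, where $F_1$ is one nonzero term. Then $F_1$ has a positive density on an open half-line containing $0$. The variable $F_2$ is independent of $F_1$ and centered, so both $\{F_2\leq0\}$ and $\{F_2\geq0\}$ have positive probability. Thus $\PP(0<F_\infty<\eta)>0$, and the portmanteau theorem gives the uniform bound.

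(b) The function $-f''(\lambda)=2\sum_ia_i^2/(1-2\lambda a_i)^2$ varies on $[\frac14,\frac32]$ by a factor of at most $36$. So $s^2/(4\delta)\in[1/36,36]$. Also $|c_i|\leq2$. By the concavity of the logarithm, for $s^2\geq32$ the characteristic function of $Q/s$ under $\PP^*$ has modulus
\[
 \prod_i(1+4c_i^2x^2/s^2)^{-1/4}\leq(1+16x^2/s^2)^{-s^2/32}\leq(1+x^2/2)^{-1}.
\]
By Lyapunov's theorem it tends to $\ee^{-x^2/2}$ as $s\to\infty$, uniformly in $(c_i)$. By Fourier inversion, the density of $Q/s$ converges uniformly to the standard normal density. Hence the expectation in \eqref{tilt} is $(1+o(1))/(\lambda_*s\sqrt{2\pi})$, which proves (b).

(c) For $\beta\in(0,2cy)$ put $p:=(1+2\beta(c-1)/y)^{-1}\geq(2c-1)^{-2}$. Then
\[
 p\beta(S_t-cyJ_t)+(1-p)\big(yS_t-\tfrac12y^2J_t\big)=\lambda Q\qquad\text{with }\lambda:=p\beta/y+1-p>0.
\]
By concavity, $-\ln\EE\ee^{\lambda Q}\leq H(y)$ for all $\lambda>0$. H\"older's inequality and $\EE\ee^{yS_t-y^2J_t/2}=1$ now give $H(y)\geq-p\ln\EE\ee^{\beta(S_t-cyJ_t)}$. Take the supremum over $\beta$.
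\proofend

We shall also use an elementary fact. Let $f\geq0$ be concave on $(0,2)$ or on $[0,2]$, let $\vare\in(0,1)$, and let $\lambda^\vare$ be the point of $[\vare,2-\vare]$ nearest to $\lambda$. Then
\begin{equation}\label{concave}
 f(\lambda^\vare)\geq(1-\vare/2)f(\lambda).
\end{equation}
Pointwise convergence of such functions to a finite limit is locally uniform on $(0,2)$. By \eqref{concave}, their suprema converge too.

\medskip
\noindent{\bf Proof of Theorem \ref{main}, necessity.}
Suppose that $Z_t$ converges to a law $\Lambda$, and put $\Phi_\pm(x):=-\ln\Lambda(\{z:\pm z>x\})$. If $R_t(u,w)\to\infty$ for all $u<w$, then \eqref{C1} holds with $\rho=0$ by Lemma \ref{karamata}. We exclude this case from now on.

To avoid repeated selection of subsequences, let $\cU$ be an ultrafilter on $[0,T)$ containing all intervals $(s,T)$. Every function has a limit in $[-\infty,\infty]$ along $\cU$, and it converges as $t\uparrow T$ if this limit does not depend on $\cU$. Define
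\begin{gather*}
 R(u,w):=\lim_\cU R_t(u,w),\qquad g(u;\beta,\mu):=\lim_\cU G_{\tau_t(u)}\Big(\frac\beta{\sqrt{I(t)}},\frac\mu{I(t)}\Big),\\
 g_\pm(u,y,\lambda):=g\big(u;\pm\lambda y,\lambda(2-\lambda)y^2\big),\qquad H_\pm(u,y):=\sup_{0<\lambda<2}g_\pm(u,y,\lambda).
\end{gather*}
By Lemma \ref{riccati}(a), the functions converging to $g$ are nondecreasing and uniformly Lipschitz in $u$, so the convergence is locally uniform. The function $R$ is additive over adjacent intervals, but it may be infinite. Lemma \ref{riccati}(a)--(c) gives, for $u<u'<w$,
\begin{align}
 g(w;\beta,\mu)-g(u;\beta,\mu)&\leq(1+\beta^2/\mu)\sqrt{\mu(w-u)(1+R(u,w))},\label{upper}\\
 g(w;0,\mu)-g(u;0,\mu)&\geq\tfrac12\ln\big(1+\mu(w-u')(1-\ee^{-R(u,u')})\big).\label{lower}
\end{align}
For every $u>0$, $Z_{\tau_t(u)}$ converges to the same law $\Lambda$, which is atomless by Lemma \ref{tight}. Lemma \ref{chernoff}(a), at time $\tau_t(u)$ and level $y/\sqrt{I(t)}$, therefore yields
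\begin{equation}\label{key}
 H_\pm(u,y)\leq\Phi_\pm(y\sqrt u)\leq(1+\vare)H_\pm(u,y)+C_\vare,\qquad u,y,\vare>0.
\end{equation}

\smallskip
\noindent{\it Step 1: $\Phi_\pm$ grows at most linearly.}
By our exclusion, $R(u,w)<\infty$ for some $\cU$ and some $u<w$. By \eqref{concave} and \eqref{upper}, $(1-\vare/2)H_\pm(w,y)\leq H_\pm(u,y)+O(y)$ for each fixed $\vare$. Put $c:=\sqrt{w/u}$, and take $\vare$ so small that $c':=(1+\vare)/(1-\vare/2)<c$. Then \eqref{key} gives $\Phi_\pm(cx)\leq c'\Phi_\pm(x)+O(1+x)$. So $\Phi_\pm(c^n)/c^n$ is bounded, and by monotonicity $\Phi_\pm(x)\leq C(1+x)$.

This is a property of $\Lambda$ alone. From now on $\cU$ is arbitrary. By Lemma \ref{riccati}(a) and \eqref{key},
\begin{equation}\label{linear}
 g(u;0,y^2)\leq4g_+(u,y,1)\leq4C(1+y\sqrt u).
\end{equation}
Let $D$ be the set of those $x>0$ for which $R(u,w)=\infty$ whenever $u<x<w$. It is closed in $(0,\infty)$, and $R$ is finite on compact intervals disjoint from $D$. If $i\geq2$ and $[i/y,(i+1)/y]$ meets $D$, then by \eqref{lower} the function $g(\cdot\,;0,y^2)$ increases by at least $\frac12\ln(1+y)$ on $[(i-1)/y,(i+3)/y]$. By \eqref{linear}, a bounded interval contains only $O(y/\ln y)$ such cells. Hence $D$ has Lebesgue measure zero.

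Off $D$, $R$ is locally the increment of a nondecreasing function. Denote its a.e.\ derivative by $q^2$, where $q\geq0$. By \eqref{TV}, off $D$ the limit $\lim_\cU(A_t(w)-A_t(u))$ is locally the increment of an absolutely continuous function, whose derivative $k$ satisfies $|k|\leq q$. Write $k=\vartheta q$ with $|\vartheta|\leq1$.

\smallskip
\noindent{\it Step 2: asymptotics of $g$ away from $D$.}
We claim that if $[u,w]\cap D=\emptyset$, then
\begin{equation}\label{WKB}
 \lim_{y\to\infty}\frac{g(w;\beta y,\mu y^2)-g(u;\beta y,\mu y^2)}y=\frac12\int_u^w\Big(\beta k+\sqrt{\beta^2k^2+\mu q^2}\Big)\dd x .
\end{equation}
Let $\varphi^{t,y}$ be the function $\varphi$ with parameters $(\beta y/\sqrt{I(t)},\mu y^2/I(t))$, and put
\[
 d_y(x):=g(x+1/y;\beta y,\mu y^2)-g(x;\beta y,\mu y^2)=\lim_\cU\frac\mu2\int_0^1y\,\varphi^{t,y}(\tau_t(x+s/y))\,\dd s .
\]
The quotient in \eqref{WKB} differs from $\int_u^wd_y$ by at most $(d_y(u)+d_y(w))/y$, which tends to $0$ by \eqref{upper}. By Lemma \ref{riccati}(a),(b) and Jensen's inequality, $d_y$ is bounded in $L^2(u,w)$ for large $y$. So it suffices to prove that
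\[
 d_y(x)\to\mu\pi_*/2,\qquad\text{where }\pi_*:=\Big(\beta k+\sqrt{\beta^2k^2+\mu q^2}\Big)\Big/\mu,
\]
at every $x$ where the derivatives $q^2=q(x)^2$ and $k=k(x)$ exist.

Let $y_j\to\infty$. Choose $t_j$ so that, with $s_j(s):=\tau_{t_j}(x+s/y_j)$ and $\pi_j(s):=y_j\varphi^{t_j,y_j}(s_j(s))$, we have $d_{y_j}(x)-\frac\mu2\int_0^1\pi_j\to0$ and, for all rational $s$,
\[
 \widetilde r_j(s):=y_j\big(r(s_j(s))-r(s_j(0))\big)\to q^2s,\qquad
 \widetilde A_j(s):=y_j\big(A_{t_j}(x+s/y_j)-A_{t_j}(x)\big)\to ks .
\]
This is possible because only finitely many approximations are required for each $j$. By monotonicity and \eqref{TV}, both convergences are locally uniform, and the variations of $\widetilde A_j$ are locally bounded. By Lemma \ref{riccati}(a) and the second bound in (b), $y_j\varphi^{t_j,y_j}$ is bounded on $[s_j(-n),s_j(n)]$ for each $n$, uniformly in large $j$. Thus \eqref{ric} gives, locally uniformly in $s<s'$,
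\[
 \pi_j(s')-\pi_j(s)=\widetilde r_j(s')-\widetilde r_j(s)+2\beta\int_s^{s'}\pi_j\,\dd\widetilde A_j-\mu\int_s^{s'}\pi_j^2+o(1).
\]
With \eqref{TV} this shows that $|\pi_j(s')-\pi_j(s)|\leq O(s'-s)+o(1)$ on compact sets. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging locally uniformly. Its limit is a nonnegative solution of $\pi'=q^2+2\beta k\pi-\mu\pi^2$ on the whole line.

Backwards in time, a solution above $\pi_*$ explodes. A solution with a value in $[0,\pi_*)$ becomes negative, since then $q>0$ and the other root of the right side is negative. So $\pi\equiv\pi_*$, and \eqref{WKB} follows.

\smallskip
\noindent{\it Step 3: the set $D$ contributes nothing.}
We claim that for all $u>0$,
\begin{equation}\label{WKB2}
 \lim_{y\to\infty}\frac{g(u;\beta y,\mu y^2)}y=\frac12\int_0^u\Big(\beta k+\sqrt{\beta^2k^2+\mu q^2}\Big)\dd x .
\end{equation}
Let $\cG(u;\beta,\mu)$ be the limit of the quotient along an arbitrary ultrafilter $\cV$ with $y\to\infty$. It is nondecreasing in $u$, and it is $O(\sqrt u)$ by \eqref{linear} and Lemma \ref{riccati}(a). By Step 2, its a.e.\ derivative is that of the right side of \eqref{WKB2}. So we must show that $\cG(\cdot\,;\beta,\mu)$ is absolutely continuous. By Lemma \ref{riccati}(a) it is enough to treat $\beta=0$.

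Fix $\mu>0$ and $\vare\in(0,1)$, and put $z:=\sqrt{\mu/\vare}$. Let $\cG_\pm(u,\lambda):=\cG(u;\pm\lambda z,\lambda(2-\lambda)z^2)$. This is concave in $\lambda$, and we extend it continuously to $[0,2]$. Let $h_\pm(u)$ be its maximum over $[0,2]$, and $h^\vare_\pm(u)$ its maximum over $[\vare,2-\vare]$. Both are nondecreasing in $u$. By \eqref{key},
\[
 h_\pm(u)=\lim_\cV H_\pm(u,zy)/y=\lim_\cV\Phi_\pm(zy\sqrt u)/y\leq Cz\sqrt u .
\]
Together with \eqref{key} and Lemma \ref{chernoff}(c), this gives $h_\pm(c^2u)=\lim_\cV H_\pm(u,czy)/y\leq(2c-1)^2h_\pm(u)$ for $c\geq1$. Hence $h_\pm$ is locally Lipschitz on $(0,\infty)$, and $h_\pm(u)=\int_0^uh_\pm'$. Put
\[
 F(\theta,\lambda):=\lambda\theta+\sqrt{\lambda^2\theta^2+\lambda(2-\lambda)},\qquad|\theta|\leq1,\quad0\leq\lambda\leq2 .
\]
This function is nonnegative and strictly concave in $\lambda$.

Let $u\notin D$ be a Lebesgue point of $(q,k)$ at which $h_\pm$ and $h^\vare_\pm$ are differentiable. By Step 2, $\partial_u\cG_\pm(u,\lambda)=\frac z2qF(\pm\vartheta,\lambda)$ for all $\lambda\in[0,2]$. If $\lambda$ is a maximizer for $h_\pm(u)$, then $\lambda^\vare$ is one for $h^\vare_\pm(u)$. The nonnegative functions $h_\pm-\cG_\pm(\cdot,\lambda)$ and $h_\pm^\vare-\cG_\pm(\cdot,\lambda^\vare)$ vanish at $u$, and so do their derivatives. By \eqref{concave}, $(h^\vare_\pm)'(u)\geq(1-\vare/2)h_\pm'(u)$. This holds a.e., so for every $u$,
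\begin{equation}\label{singular}
 h^\vare_\pm(u)-\int_0^u(h^\vare_\pm)'\leq\frac\vare2h_\pm(u)\leq\frac C2\sqrt{\vare\mu u}.
\end{equation}

For $\lambda\in[\vare,2-\vare]$ we have $\lambda(2-\lambda)z^2\geq\mu$. Given $u<w$, apply Lemma \ref{riccati}(d) with the parameters of the maximizers for $h^\vare_-(u)$ and $h^\vare_+(u)$. The logarithmic term is $o(y)$, and we get
\[
 \sum_\pm\big(h^\vare_\pm(w)-h^\vare_\pm(u)\big)\geq\cG(w;0,\mu)-\cG(u;0,\mu).
\]
So $h^\vare_++h^\vare_--\cG(\cdot\,;0,\mu)$ is nondecreasing and vanishes at $0+$. It is therefore at least the integral of its derivative. With \eqref{singular} this gives
\[
 0\leq\cG(u;0,\mu)-\int_0^u\partial_x\cG(x;0,\mu)\,\dd x\leq C\sqrt{\vare\mu u}.
\]
Letting $\vare\downarrow0$ proves \eqref{WKB2}.

\smallskip
\noindent{\it Step 4: identification of $q$ and $k$.}
By \eqref{key} and \eqref{WKB2}, the limits $\kappa_\pm:=\lim_{x\to\infty}\Phi_\pm(x)/x$ exist, and
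\begin{equation}\label{rigid}
 \max_{0\leq\lambda\leq2}\int_0^uqF(\pm\vartheta,\lambda)\,\dd x=2\kappa_\pm\sqrt u,\qquad u>0 .
\end{equation}
Since $F(\cdot,1)>0$, either $\kappa_+=\kappa_-=0$ and $q=0$ a.e., or both $\kappa_\pm$ are positive. Which case holds does not depend on $\cU$. The first case is treated in Step 6, so assume $\kappa_\pm>0$.

Let $\lambda_\pm(u)$ be maximizers in \eqref{rigid}. Differentiating as in Step 3, we get
\begin{equation}\label{envelope}
 q(u)F(\pm\vartheta(u),\lambda_\pm(u))=\kappa_\pm/\sqrt u\qquad\text{for a.e.\ }u.
\end{equation}
In particular $q>0$ a.e. By direct calculation, $F(\theta,\cdot)$ has maximum $m(\theta)$, attained at $\ell(\theta):=2\wedge(1-\theta)^{-1}$. The function $\ell$ is nondecreasing. Moreover,
\begin{equation}\label{strict}
 F(\theta',\ell(\theta))>m(\theta)\qquad\text{for }\theta'>\theta .
\end{equation}
Indeed, $F(\cdot,\lambda)$ is strictly increasing if $0<\lambda<2$, and $F(\theta,2)=4\theta$ for $\theta\geq0$.

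Let $\theta_0$ and $\theta_1$ be the essential infimum and supremum of $\vartheta$, and suppose $\theta_0<\theta_1$. The integrand $qF(\vartheta,\lambda)$ is a.e.\ strictly increasing for $\lambda<\ell(\theta_0)$ and strictly decreasing for $\lambda>\ell(\theta_1)$. So $\lambda_+(u)\in[\ell(\theta_0),\ell(\theta_1)]$, and on this interval $F(\theta_1,\cdot)$ is increasing. By \eqref{envelope}, $\kappa_+/\kappa_-\geq F(\vartheta(u),\lambda_+(u))/m(-\vartheta(u))$ a.e. Letting $\vartheta(u)\to\theta_1$ and using \eqref{strict}, we obtain
\[
 \frac{\kappa_+}{\kappa_-}\geq\frac{F(\theta_1,\ell(\theta_0))}{m(-\theta_1)}>\frac{m(\theta_0)}{m(-\theta_1)}.
\]
The same argument for $-\vartheta$ gives $\kappa_-/\kappa_+>m(-\theta_1)/m(\theta_0)$, a contradiction. So $\vartheta$ is a.e.\ equal to a constant $\theta$, and by \eqref{envelope} there is $p>0$ with
\begin{equation}\label{qk}
 q(u)=p/\sqrt u,\qquad k(u)=\theta p/\sqrt u\quad\text{a.e.},\qquad\kappa_\pm=p\,m(\pm\theta).
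\end{equation}
As $m(\theta)/m(-\theta)$ is strictly increasing, $\kappa_+$ and $\kappa_-$ determine $p$ and $\theta$. Hence these constants do not depend on $\cU$.

\smallskip
\noindent{\it Step 5: if $\kappa_\pm>0$, then $R$ is finite and absolutely continuous.}
A singular part of $R$ does not affect $\kappa_\pm$, so we need the sharper estimate of Lemma \ref{chernoff}(b). Suppose $\theta\leq0$; otherwise use the other tail. Then $\ell(\theta)\in[\frac12,1]$.

Fix $u>0$, and let $u_y$ stand for $u-1/y$ or $u+2/y$. By \eqref{WKB2} and monotonicity in $u$, we have $g_+(u_y,y,\lambda)/y\to p\sqrt u\,F(\theta,\lambda)$. So for large $y$, the value of $g_+(u_y,y,\cdot)$ at $\ell(\theta)$ strictly exceeds its values at $\frac14$ and $\frac32$, and its second difference $\delta$ lies between two positive multiples of $y$. For each such $y$, the same is true before taking the limit along $\cU$, for a set of $t$ belonging to $\cU$. Lemma \ref{chernoff}(b) gives
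\[
 \Phi_+(y\sqrt{u_y})=H_+(u_y,y)+\tfrac12\ln y+O(1),\qquad y\to\infty .
\]
Both numbers $y\sqrt{u_y}$ are within $u^{-1/2}$ of $y\sqrt u$. Since $\Phi_+$ is nondecreasing and grows at most linearly,
\[
 \liminf_{x\to\infty}\big(\Phi_+(x+u^{-1/2})-\Phi_+(x-u^{-1/2})\big)<\infty .
\]
Thus $H_+(u+2/y,y)-H_+(u-1/y,y)$ is bounded along some sequence $y\to\infty$. Take the maximizer $\lambda\in[\frac14,\frac32]$ for $H_+(u-1/y,y)$. By Lemma \ref{riccati}(a) and \eqref{lower}, this difference is at least
\[
 \tfrac1{16}\ln\Big(1+\tfrac7{16}\,y\,\big(1-\ee^{-R(u-1/y,\,u+1/y)}\big)\Big).
\]
Consequently $\liminf_{\eta\downarrow0}R(u-\eta,u+\eta)/\eta<\infty$ for {\it every} $u>0$. In particular $D=\emptyset$. A singular measure has infinite symmetric derivative almost everywhere with respect to itself \cite[Theorem 7.15]{Rud}, so $R$ has no singular part.

By \eqref{qk}, for every $\cU$ we now have $R(u,w)=p^2\ln(w/u)$ and $\lim_\cU(A_t(w)-A_t(u))=2\theta p(\sqrt w-\sqrt u)$. Lemma \ref{karamata} gives \eqref{C1} and \eqref{C2} with $\rho=p^{-2}$.

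\smallskip
\noindent{\it Step 6: if $\kappa_\pm=0$, then $\rho=\infty$.}
Now $q=0$ a.e., and hence $\lim_n\lim_\cU e_{t,n}=0$ by dominated convergence. By \eqref{basic} and the Cauchy--Schwarz inequality, the part of the integral in \eqref{cross} over a subinterval $[u,w]$ is bounded in modulus by
\[
 \sqrt{(w-u)\big(\ee^{-R_t(w,j/n)}-\ee^{-R_t(u,j/n)}\big)}.
\]
Sum this over a partition and pass to the limit along $\cU$. The result is the integral of the square root of the difference quotients of $\ee^{-R(\cdot,j/n)}$. This bounded monotone function has derivative $0$ a.e. So, as the mesh tends to $0$, the integrands tend to $0$ a.e.\ and stay bounded in $L^2$. Therefore \eqref{cross} tends to $0$ along $\cU$.

The vectors $(U_{t,i})$ and $(\eta_{t,i})$ are thus independent in the limit. By \eqref{riemann} and Lemma \ref{tight}, the limit law of $(\oS_t,\oJ_t)$ along $\cU$ is that of $(\xi\sqrt J,J)$, where $J>0$ and $\xi$ is standard normal and independent of $J$. The characteristic function of $\Lambda$ is then $x\mapsto\EE\ee^{-x^2/(2J)}$, and it determines the law of $J$. So $\oJ_t$ converges in distribution as $t\uparrow T$. Its fourth moments are bounded by Minkowski's inequality, whence $\Var\oJ_t\to2c$ for some $c$.

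The integrand in \eqref{var} is bounded and monotone in each variable, so we may pass to the limit along $\cU$ under the integral. For $f(w):=\int_0^w\ee^{-R(u,w)}\dd u$ we get $4\int_0^xf=2cx^2$ for all $x$, that is, $f(w)=cw$ a.e. Choose $w\notin D$ with $f(w)=cw$ and $q(w)=0$. As $w'\downarrow w$,
\[
 f(w')=\ee^{-R(w,w')}f(w)+\int_w^{w'}\ee^{-R(u,w')}\dd u=f(w)+(1+o(1))(w'-w).
\]
So $c=1$, which forces $R\equiv0$. This holds for every $\cU$, and Lemma \ref{karamata} gives \eqref{C1} with $\rho=\infty$.

\smallskip
Finally, applying Steps 1--4 to the examples of Remark \ref{examples}, we obtain \eqref{tails} from \eqref{qk}. The two limits in \eqref{tails} determine $(\rho,\theta)$, and the corresponding limits are $-\infty$ for $\Lambda_0$ and $0$ for $\Lambda_\infty$. Hence all the laws are different.
\proofend

\begin{Rem}
For $\rho=2$ and $\theta=1$, formula \eqref{tails} says that the left and right tails of $\int_0^1W_s\,\dd W_s\big/\int_0^1W_s^2\,\dd s$ have exponents $1/4$ and $2$. This agrees with the rate function found in \cite{BCS} for the unstable Ornstein--Uhlenbeck process.
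\end{Rem}

\section{Consistency}

In \cite[Theorem 3.4]{BP}, strong consistency is derived from the assumption that $J_t\to\infty$ almost surely. Inequality \eqref{small} turns this into a deterministic criterion. It also explains the assumption $I(t)\to\infty$ in Theorem \ref{main}.

\begin{Thm}
Suppose that $b\not\equiv0$. If $I(t)\to\infty$, then $\halpha_t\to\alpha$ almost surely as $t\uparrow T$. Otherwise $\halpha_t$ converges almost surely to a limit which differs from $\alpha$ with positive probability.
\end{Thm}

\noindent{\bf Proof.}
If $I(t)\to\infty$, then $J_t\uparrow\infty$ almost surely by \eqref{small}. Hence $S_t/\langle S\rangle_t\to0$ by the strong law for continuous martingales. If $I$ is bounded, then $J_t$ increases to a finite positive limit. The martingale $S$ then converges almost surely and in $L^2$ to a variable with second moment $\lim_{t\uparrow T}I(t)>0$.
\proofend

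\section{Perturbation of the drift}

Let $a:\RR\to\RR$ be a Lipschitz function with $|a(x)-x|\leq L(1+|x|^\gamma)$ for some $L\geq0$ and $\gamma\in[0,1)$. With the same Wiener process as in \eqref{SDE}, consider
\[
 \dd Y_t=\alpha b(t)a(Y_t)\,\dd t+\sigma(t)\,\dd B_t,\quad t\in[0,T),\qquad Y_0=0.
\]
Define $S^Y_t$ and $J^Y_t$ like $S_t$ and $J_t$, with $a(Y)$ in place of $X$. The Fisher information is $I_Y(t)=\EE J^Y_t$, and on $\{J^Y_t>0\}$ the MLE is $\halpha^Y_t=\alpha+S^Y_t/J^Y_t$.

\begin{Thm}\label{perturbed}
Suppose that $I(t)\to\infty$ and $v(t)\to\infty$ as $t\uparrow T$, and that $\alpha b(t)\geq0$ for all $t$ close to $T$. Then $I_Y(t)/I(t)\to1$, $\PP(J^Y_t>0)\to1$, and
\[
 \sqrt{I_Y(t)}\,(\halpha^Y_t-\alpha)-Z_t\to0\qquad\text{in probability.}
\]
Consequently, $\sqrt{I_Y(t)}(\halpha^Y_t-\alpha)$ converges in distribution if and only if the conditions of Theorem \ref{main} hold, and its limit is the one given there.
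\end{Thm}

\noindent{\bf Proof.}
Below, $C$ denotes constants not depending on $t$. By the sign condition, $E:=\ee^{\alpha A}$ is bounded away from $0$, and $\int_0^T|\alpha b|E^{\gamma-1}\dd s<\infty$. Put $z(t):=\sup_{s\leq t}\|Y_s\|_2/E(s)$, which is finite. By Lyapunov's inequality,
\[
 \|a(Y_s)-Y_s\|_2\leq CE(s)^\gamma(1+z(s)^\gamma).
\]
Variation of constants gives $(Y_t-X_t)/E(t)=\int_0^t\alpha bE^{-1}(a(Y)-Y)\,\dd s$. So $\|Y_t-X_t\|_2\leq CE(t)(1+z(t)^\gamma)$. Hence $z\leq\sqrt v+C(1+z^\gamma)$, and $z=O(\sqrt v)$. It follows that
\[
 \|a(Y_t)-X_t\|_2\leq CE(t)(1+v(t)^{\gamma/2})=o\big(\sqrt{V(t)}\big).
\]
Since $I(t)\to\infty$, we get $\int_0^tb^2\sigma^{-2}\,\EE(a(Y)-X)^2\,\dd s=o(I(t))$. By It\^o's isometry and the Cauchy--Schwarz inequality, $\EE(S^Y_t-S_t)^2=o(I(t))$ and $\EE|J^Y_t-J_t|=o(I(t))$. The assertions now follow from Lemma \ref{tight} and Theorem \ref{main}.
\proofend

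\begin{Rem}
The assumptions of \cite[Theorem 4.3]{BP} are $I(t)\to\infty$, condition \eqref{BPcond}, and $\alpha C\geq0$ for the limit $C$ in \eqref{BPcond}. They imply $v(t)\to\infty$ by \cite[Lemma 2.6]{BP}. So that theorem is contained in the case $\rho=2$, $\theta=\pm1$ of Theorem \ref{perturbed}.
\end{Rem}

\end{document}
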